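\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\turn}{Turn}
\DeclareMathOperator{\Supp}{Supp}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\fin}[1]{\mathring{#1}}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\ha}[1]{\widehat{#1}}

\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bfseries}}
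\makeatother

\newcommand{\pt}[1]{\par\vspace{1.5mm}\noindent\textup{(#1)}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\setlength{\baselineskip}{18pt}

\title{\Large\bfseries A short proof of the decomposition theorem \\
for Lakshmibai-Seshadri paths of a level-zero shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be a level-zero dominant integral weight of an affine
Lie algebra, and $\BB(\lambda)$ the crystal of Lakshmibai-Seshadri
paths of shape $\lambda$. Naito and Sagaki classified the connected
components of $\BB(\lambda)$ and the extremal paths in each of them.
First, we give a short proof of their theorem, which treats all affine
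types at once and uses only affine root systems and Littelmann's basic
results on root operators. The connectedness of the projected crystal
$\BB(\lambda)_{\cl}$, which the original proof imports from the theory
of quantum affine algebras, becomes a corollary. Second, we recover
their description of the component of the straight line inside the
affinization of $\BB(\lambda)_{\cl}$.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

To every integral weight $\lambda$ of a symmetrizable Kac-Moody algebra
$\Fg$, Littelmann \cite{L1}, \cite{L2} attached a crystal $\BB(\lambda)$,
whose elements are the Lakshmibai-Seshadri (LS) paths of shape $\lambda$.
For dominant $\lambda$, it is the crystal base of an irreducible highest
weight module (Joseph \cite{J}, Kashiwara \cite{Kas2}), and so it is
connected. When $\Fg$ is affine, every weight of nonzero level is
conjugate to a dominant or an antidominant one, and only level zero is
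left. There $\BB(\lambda)$ is usually disconnected, and its components
were found by Naito and Sagaki \cite{NS4}. The aim of this paper is
a short proof of their result.

The statement is as follows. Write
$\lambda=\sum_{i \in I_{0}} m_{i}\vpi_{i}$, $m_{i} \in \BZ_{\ge 0}$,
in terms of the level-zero fundamental weights, and let $\delta$ be the
null root. Then each component of $\BB(\lambda)$ contains a unique path
\begin{equation*}
(\lambda-N_{1}\delta,\,\dots,\,\lambda-N_{s-1}\delta,\,\lambda\,;\,
 \tau_{0},\,\tau_{1},\,\dots,\,\tau_{s}),
\end{equation*}
where $\tau_{1},\dots,\tau_{s-1}$ are the fractions $q/m_{i}$ strictly
between $0$ and $1$, and where each $N_{u}-N_{u+1}$ ranges over an
explicit submonoid of $\BZ_{\ge 0}$. The extremal paths of the component
form the Weyl group orbit of this path. This is
\cite[Theorem~3.1.1]{NS4}, and Theorem~\ref{thm:comps} below.

The proof in \cite{NS4} has two substantial parts. One is quoted from
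\cite{NS3}: the crystal $\BB(\lambda)_{\cl}$, obtained by reducing paths
modulo $\delta$, is simple, and hence connected. This rests on a tensor
product decomposition of $\BB(\lambda)_{\cl}$, and on the identification
\cite{NS1}, \cite{NS2} of the factors with the crystal bases of
Kashiwara's level-zero fundamental modules \cite{Kas3}; see the summary in
\cite[Section~2.3]{LNSSS1}. The connectedness is called a deep result in
\cite[Section~3]{LNSSS2}. The other part
\cite[Sections~3.2--3.4]{NS4} decides when a $(q/p)$-chain joins
$\lambda$ to $\lambda+N\delta$. It lists the roots that can label a
covering relation, analyzes supports and reduced words, and constructs a
chain from a suitable maximal root, with separate computations for the
untwisted types, the twisted types, and $A_{2\ell}^{(2)}$.
The closest later work known to us concerns the analogous theorem for
semi-infinite LS paths, proved by Ishii, Naito, and Sagaki
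\cite[Propositions~7.1.1 and 7.1.2]{INS} in the untwisted types and by
Adachi and Koike \cite{AdK} in the twisted types (see \cite{AdK} also for
earlier work of Nomoto on $A_{2\ell}^{(2)}$). Those proofs use Peterson's
coset representatives, the quantum Bruhat graph, and maps into tensor
powers of the crystal, and they too are divided according to type.

In this paper, both parts are replaced by the following three arguments.

\pt{a} We apply to an extremal LS path a long translation parallel to its
initial direction. The coefficient of $\delta$ in the directions of an LS
path never decreases, and this forces the path to be straight modulo
$\delta$ (Lemma~\ref{lem:straight}). No result on $\BB(\lambda)_{\cl}$
is then needed.

\pt{b} A $(q/p)$-chain ending at $\lambda+N\delta$ defines an LS path with
two segments. Applying root operators to this path shows which simple roots
the chain can involve. This gives the necessary condition on $N$
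(Proposition~\ref{prop:nec}).

\pt{c} Along any chain from $\lambda$ to $\lambda+N\delta$, each $\vpi_{i}$
with $m_{i}>0$ that is moved contributes a positive multiple of
$m_{i}d_{i}$ to $N$, where $d_{i} \in \{1,2,3\}$ is defined in
Section~\ref{subsec:affine} (Lemma~\ref{lem:split}). It follows that
\emph{every} maximal refinement of an evident chain of length two has the
required divisibility. This gives the sufficient condition
(Proposition~\ref{prop:suf}), and no covering relation has to be
identified.

\vspace{1.5mm}

Apart from standard facts on root systems and Weyl groups, the proofs
assume only the results of \cite{L2} stated in Section~\ref{subsec:LS};
these hold for every shape, and are assumed in \cite{NS4} as well.
Several ideas are borrowed, although we prove what we use.
Finding an extremal element by maximizing a norm, and studying it by means
of translations, are techniques of Kashiwara and Akasaka
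\cite{Kas1}, \cite{AK}, \cite{Kas3}; Lemma~\ref{lem:straight} is a
counterpart for paths of \cite[Theorem~5.1]{Kas3}.
The behavior of the initial direction under $e_{j}^{\max}$ goes back to
\cite[Section~5.3]{L1}, and is used in level zero in
\cite[Section~2.2]{NS5}. The arguments with $\delta$-shifts in
Section~\ref{subsec:shift} are those of \cite{NS2} and \cite{NS4}.
Following each $\vpi_{i}$ separately, as in (c), is close in spirit to the
passage to semi-infinite paths in \cite{INS}.

Section~\ref{sec:pre} sets up the notation and states the facts that we
quote. Section~\ref{sec:con} contains the main theorem and its proof.
In Section~\ref{sec:aff}, we deduce the connectedness of
$\BB(\lambda)_{\cl}$, and the second result of \cite{NS4}, which describes
the affinization of $\BB(\lambda)_{\cl}$.

\section{Preliminaries.}
\label{sec:pre}

\subsection{Affine Lie algebras and level-zero weights.}
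\label{subsec:affine}

Our conventions are those of \cite{Kac} and \cite{NS4}.
Let $\Fg$ be an affine Lie algebra over $\BQ$, with vertex set $I$ labeled
as in \cite[Section~4.8]{Kac}, and put $I_{0}:=I \setminus \{0\}$.
We write $\Fh$ for the Cartan subalgebra, $d$ for the scaling element, and
$\alpha_{j}$, $h_{j}$, $\Lambda_{j}$, $r_{j}$ ($j \in I$) for the simple
roots, simple coroots, fundamental weights, and simple reflections; here
$\alpha_{j}(d)=\delta_{j,0}$ and $\Lambda_{j}(d)=0$.
The null root is $\delta=\sum_{j} a_{j}\alpha_{j}$, and the canonical
central element is $c=\sum_{j} a_{j}^{\vee}h_{j}$. Put
\begin{gather*}
P:=\bigoplus_{j \in I}\BZ\Lambda_{j} \oplus \BZ a_{0}^{-1}\delta, \qquad
Q_{+}:=\sum_{j \in I}\BZ_{\ge 0}\alpha_{j}, \\
W:=\langle r_{j} \mid j \in I \rangle, \qquad
\fin{W}:=\langle r_{j} \mid j \in I_{0} \rangle.
\end{gather*}
The $W$-invariant form on $\Fh^{\ast}$ is normalized by
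$(\alpha_{j},\alpha_{j})=2a_{j}^{\vee}/a_{j}$. A real root $\xi$ has
dual root $\xi^{\vee}$ and reflection $r_{\xi}$.

The elements of level zero form the space
\begin{equation*}
V:=\bigl\{\mu \in \Fh^{\ast} \mid \mu(c)=0\bigr\}=\fin{V} \oplus \BQ\delta,
\qquad \fin{V}:=\bigoplus_{j \in I_{0}}\BQ\alpha_{j},
\end{equation*}
and we decompose $\mu \in V$ accordingly as $\mu=\ba{\mu}+D(\mu)\delta$.
Thus $D(\mu)=a_{0}^{-1}\mu(d)$, and $D \ge 0$ on $Q_{+}$.
On $V$ the form is positive semidefinite with radical $\BQ\delta$; we write
$\|\mu\|^{2}:=(\mu,\mu)$. The level-zero fundamental weights
$\vpi_{i}:=\Lambda_{i}-a_{i}^{\vee}\Lambda_{0}$, $i \in I_{0}$, lie in
$\fin{V}$. They are the fundamental weights of the finite root system
$\fin{\Delta}$ with simple roots $\alpha_{j}$, $j \in I_{0}$.
For $i \in I_{0}$, put $d_{i}:=\max\{1,(\alpha_{i},\alpha_{i})/2\}$,
except that $d_{\ell}:=1$ in type $A_{2\ell}^{(2)}$.
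The type of $\Fg$ enters only through the next statement.

\begin{prop}[{\cite[Propositions~6.3 and 6.5, (6.5.5), (6.5.8)]{Kac}}]
\label{prop:kac}
\mbox{}
\pt{1} If $\xi$ is a real root, then $\ba{\xi}$ is a positive multiple of
an element of $\fin{\Delta}$.
\pt{2} For $i \in I_{0}$, the element $d_{i}\delta-\alpha_{i}$ is
a positive multiple of a positive real root.
\pt{3} Let $\Gamma$ be the lattice of all $\beta \in \fin{V}$ such that
$(\vpi_{i},\beta) \in d_{i}\BZ$ for every $i \in I_{0}$. Then
$W=\{t_{\beta}v \mid \beta \in \Gamma,\ v \in \fin{W}\}$, where the
translation $t_{\beta}$ acts on $V$ by $t_{\beta}\mu=\mu-(\mu,\beta)\delta$.
\end{prop}

For the rest of the paper, we fix
\begin{equation*}
\lambda=\sum_{i \in I_{0}} m_{i}\vpi_{i}, \qquad m_{i} \in \BZ_{\ge 0}.
\end{equation*}
Let $\Supp(\lambda):=\{i \in I_{0} \mid m_{i}>0\}$, and let
$d_{\lambda} \ge 0$ be the greatest common divisor of the $m_{i}d_{i}$.
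By Proposition~\ref{prop:kac}\,(3),
\begin{equation} \label{eq:orbit}
\ba{W\lambda}=\fin{W}\lambda, \qquad
W\lambda \cap (\lambda+\BQ\delta)=\lambda+d_{\lambda}\BZ\delta.
\end{equation}

\subsection{Chains and $\sigma$-chains.}
\label{subsec:chain}

Let $\mu,\nu \in P$. A \emph{chain} for $(\mu,\nu)$ is a sequence
$\mu=\nu_{0},\nu_{1},\dots,\nu_{k}=\nu$, $k \ge 0$, together with positive
real roots $\xi_{1},\dots,\xi_{k}$, such that
$\nu_{l}=r_{\xi_{l}}\nu_{l-1}$ and $\nu_{l-1}(\xi_{l}^{\vee})<0$ for
$1 \le l \le k$. For such a chain,
\begin{equation} \label{eq:diff}
\nu-\mu=\sum_{l=1}^{k}\bigl|\nu_{l-1}(\xi_{l}^{\vee})\bigr|\,\xi_{l}
\in Q_{+}.
\end{equation}
Hence $k$ is at most the height of $\nu-\mu$. The largest possible $k$ is
denoted by $\dist(\mu,\nu)$.

\begin{dfn}
Let $\sigma=q/p$, where $1 \le q<p$ are coprime integers. A chain is a
\emph{$\sigma$-chain} if $\dist(\nu_{l-1},\nu_{l})=1$ and
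$\nu_{l-1}(\xi_{l}^{\vee}) \in p\BZ$ for $1 \le l \le k$.
\end{dfn}

Segments and concatenations of $\sigma$-chains are $\sigma$-chains, and so
are their shifts by $n\delta$, $n \in a_{0}^{-1}\BZ$.

\subsection{Root operators and Lakshmibai-Seshadri paths.}
\label{subsec:LS}

Let $\BP$ be the additive group of piecewise linear, continuous maps $\pi$
from the rational interval $[0,1]$ to $\Fh^{\ast}$ with $\pi(0)=0$ and
$\wt(\pi):=\pi(1) \in P$. The \emph{expression}
\begin{equation} \label{eq:expr}
\pi=(\nu_{1},\dots,\nu_{k}\,;\,\sigma_{0},\dots,\sigma_{k}), \qquad
0=\sigma_{0}<\dots<\sigma_{k}=1,
\end{equation}
means that $\pi$ has derivative, or \emph{direction}, $\nu_{u}$ on
$[\sigma_{u-1},\sigma_{u}]$. Consecutive directions may be equal.
We write $\iota(\pi):=\nu_{1}$, and $\pi_{\nu}:=(\nu\,;\,0,1)$ for
$\nu \in P$. For $j \in I$, put $H_{j}^{\pi}(t):=(\pi(t))(h_{j})$.

Let $e_{j},f_{j}:\BP \to \BP \cup \{\bzero\}$ be the root operators of
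\cite[Section~1]{L2}. By their construction, the function $H_{j}^{\pi}$
alone decides whether $e_{j}\pi=\bzero$, and determines $e_{j}\pi-\pi$ if
not; the same holds for $f_{j}$. For $\pi,\pi' \in \BP$, the conditions
$e_{j}\pi=\pi'$ and $f_{j}\pi'=\pi$ are equivalent, and imply
$\pi'(1)=\pi(1)+\alpha_{j}$ \cite[Lemma~2.1]{L2}. Connected components
always refer to the graph with these pairs as edges.
With $n=H_{j}^{\pi}(1)$, let $S_{j}\pi$ be $f_{j}^{n}\pi$ if $n \ge 0$, and
$e_{j}^{-n}\pi$ if $n \le 0$. By \cite[Theorem~8.1]{L2}, the assignment
$r_{j} \mapsto S_{j}$ extends to an action $w \mapsto S_{w}$ of $W$ on
$\BP$. It preserves each component, and $(S_{w}\pi)(1)=w(\pi(1))$.
A path $\pi$ is \emph{extremal} if, for all $w \in W$ and $j \in I$, at
least one of $e_{j}S_{w}\pi$ and $f_{j}S_{w}\pi$ is $\bzero$.

\begin{dfn}
Let $\mu \in P$. The path \eqref{eq:expr} is an \emph{LS path of shape
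$\mu$} if all the $\nu_{u}$ lie in $W\mu$, and there is a $\sigma_{u}$-chain
for $(\nu_{u},\nu_{u+1})$ for $1 \le u<k$. These paths form the set
$\BB(\mu)$.
\end{dfn}

The condition does not depend on the expression, because chains of length
zero are allowed. By \eqref{eq:diff}, it already implies that the endpoint
$\nu_{k}-\sum_{u<k}\sigma_{u}(\nu_{u+1}-\nu_{u})$ lies in $P$.
For $\pi \in \BB(\lambda)$, we also get from \eqref{eq:diff} that
\begin{equation} \label{eq:mono}
D(\nu_{1}) \le \dots \le D(\nu_{k}), \qquad \text{and hence} \qquad
D\bigl(\pi(1)-\iota(\pi)\bigr) \ge 0.
\end{equation}

Let $\ve_{j}(\pi)$ and $\vp_{j}(\pi)$ be the largest $n$ with
$e_{j}^{n}\pi \ne \bzero$ and $f_{j}^{n}\pi \ne \bzero$, respectively, and
put $e_{j}^{\max}\pi:=e_{j}^{\ve_{j}(\pi)}\pi$.
The following theorem is what makes $\BB(\mu)$ a crystal with weight
lattice $P$, or $P$-crystal.

\begin{thm}[{\cite[Sections~1, 2, and 4]{L2}}] \label{thm:L}
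Let $\mu \in P$, $\pi \in \BB(\mu)$, and $j \in I$.
\pt{1} Both $e_{j}\pi$ and $f_{j}\pi$ lie in $\BB(\mu) \cup \{\bzero\}$.
\pt{2} The local minima of $H_{j}^{\pi}$ are integers. Moreover,
$\ve_{j}(\pi)=-\min H_{j}^{\pi}$ and
$\vp_{j}(\pi)=H_{j}^{\pi}(1)+\ve_{j}(\pi)$.
\pt{3} Suppose that $\ve:=\ve_{j}(\pi) \ge 1$. Let $t''$ be the first time
at which $H_{j}^{\pi}=-\ve$, and $t'$ the last time before $t''$ at which
$H_{j}^{\pi}=1-\ve$. Then $e_{j}\pi$ arises from $\pi$ by applying $r_{j}$
to the directions on $[t',t'']$.
\end{thm}

We denote by $\BB_{0}(\mu) \subset \BB(\mu)$ the component of $\pi_{\mu}$.
The next lemma is the well-known description of $e_{j}^{\max}$ as a Pitman
transform (cf.\ \cite{BBO}).

\begin{lem} \label{lem:emax}
Let $\pi$ be an LS path, let $j \in I$, and put
$L^{\pi}(t):=\min_{[0,t]}H_{j}^{\pi}$. Then
$e_{j}^{\max}\pi=\pi-L^{\pi}\alpha_{j}$. In particular:
\pt{1} If $\iota(\pi)(h_{j})<0$, then $e_{j}\pi \ne \bzero$ and
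$\iota(e_{j}^{\max}\pi)=r_{j}\iota(\pi)$.
\pt{2} If $\pi=(\mu,\nu\,;\,0,\sigma,1)$ and $\mu(h_{j})<0 \le \nu(h_{j})$,
then $\sigma\mu(h_{j}) \in \BZ$ and
$e_{j}^{\max}\pi=(r_{j}\mu,\nu\,;\,0,\sigma,1)$.
\pt{3} $S_{w}\pi_{\nu}=\pi_{w\nu}$ for $\nu \in P$ and $w \in W$.
\end{lem}

\begin{proof}
Suppose that $\ve:=\ve_{j}(\pi) \ge 1$, and take $t'$, $t''$ as in
Theorem~\ref{thm:L}\,(3). Since its local minima are integers,
$H_{j}^{\pi}$ is at least $1-\ve$ on $[0,t']$, and decreases on $[t',t'']$.
Looking at $[0,t']$, $[t',t'']$, and $[t'',1]$ in turn, we find that
\begin{equation*}
L^{e_{j}\pi}=\max\{L^{\pi},\,1-\ve\}, \qquad
e_{j}\pi=\pi+(L^{e_{j}\pi}-L^{\pi})\alpha_{j}.
\end{equation*}
So $\pi-L^{\pi}\alpha_{j}$ does not change when $\pi$ is replaced by
$e_{j}\pi$. As $L^{e_{j}^{\max}\pi}=0$, the formula follows.

In (1), we have $\min H_{j}^{\pi}<0$, and $L^{\pi}=H_{j}^{\pi}$ near $0$.
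In (2), $L^{\pi}$ equals $H_{j}^{\pi}$ on $[0,\sigma]$, and equals the
integer $\min H_{j}^{\pi}=\sigma\mu(h_{j})$ on $[\sigma,1]$.
For (3), if $\nu(h_{j}) \le 0$, then
$S_{j}\pi_{\nu}=e_{j}^{\max}\pi_{\nu}=\pi_{r_{j}\nu}$; the case
$\nu(h_{j})>0$ follows because $S_{j}$ is an involution.
\end{proof}

\subsection{Shifts in the direction of $\delta$.}
\label{subsec:shift}

Let $\BP_{\delta} \subset \BP$ be the subgroup of paths with values in
$\BQ\delta$. For $\psi \in \BP_{\delta}$, we have
$H_{j}^{\pi+\psi}=H_{j}^{\pi}$. Therefore the bijection
$\pi \mapsto \pi+\psi$ of $\BP$ commutes with all $e_{j}$, $f_{j}$, and
$S_{w}$. In particular, $\BB_{0}(\lambda)+\psi$ is the component of
$\pi_{\lambda}+\psi$, and
\begin{equation} \label{eq:Sw}
S_{w}(\pi_{\lambda}+\psi)=\pi_{w\lambda}+\psi
\quad \text{for $w \in W$}.
\end{equation}
The functions $H_{j}$ of the paths \eqref{eq:Sw} are linear, so
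$\pi_{\lambda}+\psi$ is extremal.

\begin{lem}[{cf.\ \cite[Section~3.5 and Lemma~4.2.3]{NS4}}]
\label{lem:shift}
Let $\psi,\psi' \in \BP_{\delta}$. The components $\BB_{0}(\lambda)+\psi$
and $\BB_{0}(\lambda)+\psi'$ coincide if and only if
$\psi-\psi'=\pi_{n\delta}$ for some $n \in d_{\lambda}\BZ$.
\end{lem}

\begin{proof}
We may assume that $\psi'=0$. If $\BB_{0}(\lambda)+\psi=\BB_{0}(\lambda)$,
then $\pi_{\lambda}+\psi$ and $\pi_{\lambda}-\psi$ both lie in
$\BB(\lambda)$. Applying \eqref{eq:mono} to each of them, we see that
$\psi$ has a constant direction $n\delta$. Then
$\lambda+n\delta \in W\lambda$, so $n \in d_{\lambda}\BZ$ by
\eqref{eq:orbit}. Conversely, if $n \in d_{\lambda}\BZ$, then
$\lambda+n\delta=w\lambda$ for some $w \in W$, and
$\pi_{\lambda}+\pi_{n\delta}=S_{w}\pi_{\lambda} \in \BB_{0}(\lambda)$.
\end{proof}

\section{Decomposition of the $P$-crystal $\BB(\lambda)$.}
\label{sec:con}

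\subsection{Main result.}
\label{subsec:thm}

Any integral weight of level zero has the form $v\lambda+n\delta$, for some
$\lambda$ as in Section~\ref{subsec:affine}, $v \in \fin{W}$, and
$n \in a_{0}^{-1}\BZ$. Since
$\BB(v\lambda+n\delta)=\BB(\lambda)+\pi_{n\delta}$, nothing is lost by
considering only $\BB(\lambda)$. Let
\begin{equation*}
\turn(\lambda):=
\bigl\{q/m_{i} \mid i \in I_{0},\ q \in \BZ,\ 0<q<m_{i}\bigr\}
=\bigl\{\tau_{1}<\dots<\tau_{s-1}\bigr\},
\end{equation*}
and put $\tau_{0}:=0$, $\tau_{s}:=1$. Let $p_{u}$ be the denominator of
$\tau_{u}$ in lowest terms. For a positive integer $p$, put
$I_{0}(\lambda,p):=\{i \in I_{0} \mid m_{i} \in p\BZ\}$.

\begin{thm}[{Naito-Sagaki \cite[Theorem~3.1.1]{NS4}}] \label{thm:comps}
\mbox{}
\pt{1} Every path of the form
\begin{equation} \label{eq:comps}
\begin{gathered}
(\lambda-N_{1}\delta,\,\dots,\,\lambda-N_{s-1}\delta,\,\lambda\,;\,
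 \tau_{0},\,\tau_{1},\,\dots,\,\tau_{s}), \\
N_{u}-N_{u+1} \in \sum_{j \in I_{0}(\lambda,p_{u})} m_{j}d_{j}\BZ_{\ge 0}
\quad (1 \le u \le s-1), \qquad N_{s}:=0,
\end{gathered}
\end{equation}
is an extremal element of $\BB(\lambda)$.
\pt{2} In every connected component of $\BB(\lambda)$, there is one and
only one path of the form \eqref{eq:comps}.
\pt{3} The extremal paths in that component are precisely the elements of
the $W$-orbit of this path.
\end{thm}

\subsection{Three preliminary lemmas.}
\label{subsec:prelem}

The first two lemmas concern extremal paths.

\begin{lem} \label{lem:exist}
Every connected component of $\BB(\lambda)$ contains an extremal path.
\end{lem}

\begin{proof}
For $\pi \in \BB(\lambda)$, the weight $\pi(1)$ is a convex combination of
elements of $W\lambda$, so $\|\pi(1)\| \le \|\lambda\|$. Since
$\ba{\pi(1)}$ lies in the lattice $\sum_{i}\BZ\vpi_{i}$, the number
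$\|\pi(1)\|$ takes only finitely many values. Choose $\pi$ in the given
component so as to maximize it. For $w \in W$, the path $S_{w}\pi$, of
weight $\mu$ say, attains the same maximum. Since
$\|\mu+\alpha_{j}\|^{2}+\|\mu-\alpha_{j}\|^{2}>2\|\mu\|^{2}$, the weights
$\mu \pm \alpha_{j}$ cannot both occur in the component. Hence one of
$e_{j}S_{w}\pi$ and $f_{j}S_{w}\pi$ is $\bzero$.
\end{proof}

\begin{lem} \label{lem:straight}
If $\pi \in \BB(\lambda)$ is extremal, then all directions of $\pi$ are
congruent modulo $\BQ\delta$.
\end{lem}

\begin{proof}
Write $\pi$ as in \eqref{eq:expr}, and put $\nu:=\iota(\pi)$ and
$\mu:=\pi(1)$. Take a positive integer $n$ with $n\ba{\nu} \in \Gamma$, and
let $w:=t_{-n\ba{\nu}}$, so that
\begin{equation} \label{eq:trans}
wx=x+n(x,\nu)\delta \quad \text{for $x \in V$}.
\end{equation}
Choose a reduced expression $w=r_{j_{R}} \cdots r_{j_{1}}$, and put
$w_{l}:=r_{j_{l}} \cdots r_{j_{1}}$ for $0 \le l \le R$.
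For $1 \le l \le R$, the root $\gamma:=w_{l-1}^{-1}\alpha_{j_{l}}$ is
positive and $w\gamma$ is negative. By \eqref{eq:trans}, this requires
$(\gamma,\nu)<0$, that is,
\begin{equation} \label{eq:neg}
(w_{l-1}\nu)(h_{j_{l}})<0.
\end{equation}

We show by induction that $\iota(S_{w_{l}}\pi)=w_{l}\nu$, the case $l=0$
being trivial. Let $\pi':=S_{w_{l-1}}\pi$ and $j:=j_{l}$. By the inductive
hypothesis, \eqref{eq:neg}, and Lemma~\ref{lem:emax}\,(1), we have
$e_{j}\pi' \ne \bzero$. As $\pi$ is extremal, $\vp_{j}(\pi')=0$. Hence
$S_{j}\pi'=e_{j}^{\max}\pi'$ by Theorem~\ref{thm:L}\,(2), and this path has
initial direction $r_{j}w_{l-1}\nu=w_{l}\nu$ by Lemma~\ref{lem:emax}\,(1).

Thus the LS path $S_{w}\pi$ has initial direction $w\nu$ and endpoint
$w\mu$. By \eqref{eq:mono} and \eqref{eq:trans},
\begin{equation*}
0 \le D(w\mu-w\nu)=D(\mu-\nu)+n(\mu-\nu,\nu).
\end{equation*}
Since $n$ can be arbitrarily large, $(\mu-\nu,\nu) \ge 0$. On the other
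hand, $\|\nu_{u}\|=\|\nu\|$ for all $u$, and so
\begin{equation*}
(\mu-\nu,\nu)
=\sum_{u=1}^{k}(\sigma_{u}-\sigma_{u-1})(\nu_{u}-\nu,\nu)
=-\frac{1}{2}\sum_{u=1}^{k}(\sigma_{u}-\sigma_{u-1})\|\nu_{u}-\nu\|^{2}.
\end{equation*}
Therefore $\|\nu_{u}-\nu\|=0$, that is, $\nu_{u}-\nu \in \BQ\delta$, for
every $u$.
\end{proof}

The third lemma concerns arbitrary chains; there is no hypothesis on
distances or on divisibility.

\begin{lem} \label{lem:split}
Let $\lambda=\nu_{0},\nu_{1},\dots,\nu_{k}=\lambda+N\delta$ be a chain,
with roots $\xi_{1},\dots,\xi_{k}$, and put
\begin{equation*}
K:=\bigl\{i \in \Supp(\lambda) \mid
(\vpi_{i},\nu_{l}) \ne (\vpi_{i},\lambda) \text{ for some } l\bigr\}.
\end{equation*}
\pt{1} $N=\sum_{i \in K} m_{i}d_{i}n_{i}$ for some integers $n_{i} \ge 1$.
\pt{2} $\nu_{l-1}(\xi_{l}^{\vee}) \in \sum_{i \in K} m_{i}\BZ$ for
$1 \le l \le k$.
\end{lem}

\begin{proof}
Put $w_{l}:=r_{\xi_{l}} \cdots r_{\xi_{1}}$, so that $\nu_{l}=w_{l}\lambda$.
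Throughout the proof, $i$ ranges over $\Supp(\lambda)$. The integers
$b_{il}:=-(w_{l-1}\vpi_{i})(\xi_{l}^{\vee})$ satisfy
\begin{equation} \label{eq:b}
w_{l}\vpi_{i}-w_{l-1}\vpi_{i}=b_{il}\xi_{l}, \qquad
\sum_{i} m_{i}b_{il}=-\nu_{l-1}(\xi_{l}^{\vee})>0.
\end{equation}
We have $b_{il}=-2(\vpi_{i},w_{l-1}^{-1}\xi_{l})/(\xi_{l},\xi_{l})$.
By Proposition~\ref{prop:kac}\,(1), applied to $w_{l-1}^{-1}\xi_{l}$, the
$b_{il}$ with a fixed $l$ are either all $\ge 0$ or all $\le 0$. The
inequality in \eqref{eq:b} shows that they are all $\ge 0$.

Write $w_{k}=t_{\beta}v$ with $\beta \in \Gamma$ and $v \in \fin{W}$. Then
$v\lambda=\ba{w_{k}\lambda}=\lambda$. As $\lambda$ is dominant for
$\fin{\Delta}$, the element $v$ is a product of reflections $r_{j}$ with
$j \in I_{0} \setminus \Supp(\lambda)$, and so it fixes $\vpi_{i}$. Hence
$w_{k}\vpi_{i}=\vpi_{i}+d_{i}n_{i}\delta$ with $n_{i} \in \BZ$, by
Proposition~\ref{prop:kac}\,(3). Using \eqref{eq:b}, we obtain
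\begin{equation*}
N=\sum_{i} m_{i}d_{i}n_{i}, \qquad
d_{i}n_{i}\delta=\sum_{l=1}^{k} b_{il}\xi_{l}.
\end{equation*}
It follows that $n_{i} \ge 0$, with equality if and only if $b_{il}=0$ for
all $l$. The latter condition says that all the $w_{l}$ fix $\vpi_{i}$.
Equivalently, all the $r_{\xi_{l}}$ do, that is, $(\vpi_{i},\xi_{l})=0$ for
all $l$. Since $\nu_{l}-\nu_{l-1}$ is a nonzero multiple of $\xi_{l}$, this
means that $i \notin K$. Now (1) follows from the formula for $N$, and (2)
from the second formula in \eqref{eq:b}.
\end{proof}

\subsection{Existence of a $(q/p)$-chain: necessary condition.}
\label{subsec:nec}

In this subsection and the next, $1 \le q<p$ are coprime integers, and
$N \in \BZ$.

\begin{prop} \label{prop:nec}
If there is a $(q/p)$-chain for $(\lambda,\lambda+N\delta)$, then
$N \in \sum_{j \in I_{0}(\lambda,p)} m_{j}d_{j}\BZ_{\ge 0}$.
\end{prop}

\begin{proof}
Put $\nu:=\lambda+N\delta \in W\lambda$. We first show that whenever there
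is a $(q/p)$-chain for $(\mu,\nu)$, we have
\begin{equation} \label{eq:levi}
\ba{\mu} \in \lambda+\sum_{j \in I_{0}(\lambda,p)}\BZ\alpha_{j}.
\end{equation}
We use induction on the height of $\nu-\mu \in Q_{+}$.
If $\mu(h_{j}) \ge 0$ for all $j \in I_{0}$, which includes the case
$\mu=\nu$, then $\ba{\mu}$ is the dominant element $\lambda$ of
$\fin{W}\lambda$.

Otherwise, take $j \in I_{0}$ with $\mu(h_{j})<0$, and apply
Lemma~\ref{lem:emax}\,(2) to the LS path $\pi:=(\mu,\nu\,;\,0,q/p,1)$.
It shows that $p$ divides $\mu(h_{j})$. Since $\nu-\mu \in pQ_{+}$ by
\eqref{eq:diff}, $p$ also divides $\nu(h_{j})=m_{j}$. Thus
$j \in I_{0}(\lambda,p)$. Furthermore,
$e_{j}^{\max}\pi=(r_{j}\mu,\nu\,;\,0,q/p,1)$ is an LS path by
Theorem~\ref{thm:L}\,(1), so there is a $(q/p)$-chain for $(r_{j}\mu,\nu)$.
As $r_{j}\mu \in \mu+\BZ_{>0}\alpha_{j}$, the inductive hypothesis gives
\eqref{eq:levi} for $r_{j}\mu$, and hence for $\mu$.

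Now \eqref{eq:levi} applies to every term of the given chain for
$(\lambda,\nu)$. So the set $K$ of Lemma~\ref{lem:split} is contained in
$I_{0}(\lambda,p)$, and part (1) of that lemma finishes the proof.
\end{proof}

\subsection{Existence of a $(q/p)$-chain: sufficient condition.}
\label{subsec:suf}

The converse also comes from Lemma~\ref{lem:split}.

\begin{prop} \label{prop:suf}
If $N \in \sum_{j \in I_{0}(\lambda,p)} m_{j}d_{j}\BZ_{\ge 0}$, then there
is a $(q/p)$-chain for $(\lambda,\lambda+N\delta)$.
\end{prop}

\begin{proof}
Since $(q/p)$-chains can be shifted and concatenated, it is enough to treat
$N=m_{i}d_{i}$, where $m_{i}$ is a positive multiple of $p$. The sequence
\begin{equation*}
\lambda, \qquad \mu:=\lambda+m_{i}(d_{i}\delta-\alpha_{i}), \qquad
\lambda+m_{i}d_{i}\delta
\end{equation*}
is a chain. Indeed, the positive real root $\zeta$ proportional to
$d_{i}\delta-\alpha_{i}$ (Proposition~\ref{prop:kac}\,(2)) satisfies
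$\lambda(\zeta^{\vee})<0$ and $r_{\zeta}\lambda=\mu$, while
$\mu(h_{i})=-m_{i}<0$ and $r_{i}\mu=\lambda+m_{i}d_{i}\delta$.

Replace each of the two steps by any chain of maximal length with the same
ends. In the resulting chain $\nu_{0},\dots,\nu_{k}$, with roots
$\xi_{1},\dots,\xi_{k}$, we have $\dist(\nu_{l-1},\nu_{l})=1$ for all $l$.
Its set $K$ contains $i$, because $(\vpi_{i},\mu) \ne (\vpi_{i},\lambda)$.
By Lemma~\ref{lem:split}\,(1),
\begin{equation*}
m_{i}d_{i}=N \ge \sum_{j \in K} m_{j}d_{j},
\end{equation*}
and every term on the right is positive. Hence $K=\{i\}$.
By Lemma~\ref{lem:split}\,(2), each $\nu_{l-1}(\xi_{l}^{\vee})$ lies in
$m_{i}\BZ \subset p\BZ$, so we have a $(q/p)$-chain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comps}.}
\label{subsec:proof}

Consider a path of the form \eqref{eq:comps}. Its directions lie in
$W\lambda$ by \eqref{eq:orbit}. Proposition~\ref{prop:suf}, followed by a
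shift, gives a $\tau_{u}$-chain for
$(\lambda-N_{u}\delta,\lambda-N_{u+1}\delta)$. So the path belongs to
$\BB(\lambda)$. It lies in $\pi_{\lambda}+\BP_{\delta}$, and is therefore
extremal by Section~\ref{subsec:shift}. This proves (1).

\begin{claim}
The $W$-orbit of any extremal $\pi \in \BB(\lambda)$ contains a path of the
form \eqref{eq:comps}.
\end{claim}

Let $w\lambda$ be the last direction of $\pi$. By Lemma~\ref{lem:straight},
$\pi=\pi_{w\lambda}+\psi$, where $\psi \in \BP_{\delta}$ has last direction
$0$. By \eqref{eq:Sw} and \eqref{eq:orbit}, the LS path $S_{w^{-1}}\pi$ can
be written as
\begin{equation*}
\pi_{\lambda}+\psi=
(\lambda-N_{1}\delta,\dots,\lambda-N_{k}\delta\,;\,
 \sigma_{0},\dots,\sigma_{k}), \qquad N_{u} \in \BZ, \quad N_{k}=0.
\end{equation*}
After subdividing, we may assume that every element of $\turn(\lambda)$
occurs among the $\sigma_{u}$. For $1 \le u<k$, let $p$ be the denominator
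of $\sigma_{u}$. A shift and Proposition~\ref{prop:nec} give
\begin{equation*}
N_{u}-N_{u+1} \in \sum_{j \in I_{0}(\lambda,p)} m_{j}d_{j}\BZ_{\ge 0}.
\end{equation*}
If $\sigma_{u} \notin \turn(\lambda)$, then $p$ divides no positive
$m_{j}$, and so $N_{u}=N_{u+1}$. Deleting all such $\sigma_{u}$ leaves an
expression of the form \eqref{eq:comps}. This proves the claim.

By Lemma~\ref{lem:exist} and the claim, each component of $\BB(\lambda)$
contains a path of the form \eqref{eq:comps}. Suppose that two such paths
$\pi_{\lambda}+\psi$ and $\pi_{\lambda}+\psi'$ lie in one component. By
Lemma~\ref{lem:shift}, $\psi-\psi'$ is a straight line. Its last direction
is $0$, so $\psi=\psi'$. This proves (2).

Finally, the $W$-orbit of this unique path lies in the component, and
consists of extremal paths by (1). By the claim and the uniqueness, every
extremal path of the component belongs to this orbit. This proves (3).
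\qed

\section{Structure of the component $\BB_{0}(\lambda)$.}
\label{sec:aff}

\subsection{The crystal $\BB(\lambda)_{\cl}$ and its affinization.}
\label{subsec:aff}

For $\pi \in \BP$, let $\cl(\pi)$ be the composite of $\pi$ with the
projection $\Fh^{\ast} \to \Fh^{\ast}/\BQ\delta$, and put
$\BB(\lambda)_{\cl}:=\cl(\BB(\lambda))$. The fibers of $\cl$ on $\BP$ are
the cosets of $\BP_{\delta}$. By Section~\ref{subsec:shift}, the operators
$e_{j}$, $f_{j}$, $S_{w}$ and the notion of an extremal path therefore
descend to $\BB(\lambda)_{\cl}$. The following facts from \cite{NS3}, which
are inputs in \cite{NS4}, are now consequences.

\begin{cor} \label{cor:cl}
We have $\BB(\lambda)_{\cl}=\cl(\BB_{0}(\lambda))$. In particular,
$\BB(\lambda)_{\cl}$ is connected. Its extremal elements are the straight
lines $\cl(\pi_{w\lambda})$, $w \in W$.
\end{cor}

\begin{proof}
Every path of the form \eqref{eq:comps} projects to $\cl(\pi_{\lambda})$.
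Now apply Theorem~\ref{thm:comps}.
\end{proof}

The \emph{affinization} $\ha{\BB(\lambda)_{\cl}}$ is the $P$-crystal whose
elements are the symbols $\eta \otimes z^{n}$, with
$\eta \in \BB(\lambda)_{\cl}$ and $n \in a_{0}^{-1}\BZ$, and in which
\begin{gather*}
e_{j}(\eta \otimes z^{n})=e_{j}\eta \otimes z^{n+D(\alpha_{j})}, \qquad
f_{j}(\eta \otimes z^{n})=f_{j}\eta \otimes z^{n-D(\alpha_{j})}, \\
\wt(\cl(\pi) \otimes z^{n})=\ba{\pi(1)}+n\delta.
\end{gather*}
Here $D(\alpha_{j})=a_{0}^{-1}\delta_{j,0}$ and
$\bzero \otimes z^{n}=\bzero$, and $\ve_{j}$, $\vp_{j}$ are defined as for
paths.

\subsection{Isomorphism theorem.}
\label{subsec:isom}

We end with \cite[Theorem~4.2.2 and Corollary~4.2.7]{NS4}. For untwisted
$\Fg$ and $\lambda=m_{i}\vpi_{i}$, this result is due to Greenstein and
Lamprou \cite[Proposition~5.9]{GL}.

\begin{thm} \label{thm:isom}
Suppose that $\lambda \ne 0$. The rule
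$\Psi(\pi):=\cl(\pi) \otimes z^{D(\pi(1))}$ defines an isomorphism of
$P$-crystals
\begin{equation*}
\Psi:\bigsqcup_{\substack{M \in a_{0}^{-1}\BZ \\ 0 \le M<d_{\lambda}}}
\BB_{0}(\lambda+M\delta)
\ \stackrel{\sim}{\longrightarrow}\ \ha{\BB(\lambda)_{\cl}}.
\end{equation*}
If $\pi \in \BB_{0}(\lambda)$ and $\eta=\cl(\pi)$, then
$\eta \otimes z^{n}$ lies in $\Psi(\BB_{0}(\lambda))$ if and only if
$n-D(\pi(1)) \in d_{\lambda}\BZ$.
\end{thm}

\begin{proof}
We have $\BB_{0}(\lambda+M\delta)=\BB_{0}(\lambda)+\pi_{M\delta}$. By
Lemma~\ref{lem:shift}, the union above is disjoint, and equals the union
$U$ of these components over all $M \in a_{0}^{-1}\BZ$. By the definitions,
$\Psi$ maps $U$ to $\ha{\BB(\lambda)_{\cl}}$, preserves weights, and
commutes with all $e_{j}$ and $f_{j}$.

Given $\eta \otimes z^{n}$, take any $\pi \in \BB_{0}(\lambda)$ with
$\cl(\pi)=\eta$; there is one by Corollary~\ref{cor:cl}. The paths
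projecting to $\eta$ are the $\pi+\psi$ with $\psi \in \BP_{\delta}$, and
the component of $\pi+\psi$ is $\BB_{0}(\lambda)+\psi$. By
Lemma~\ref{lem:shift}, $\pi+\psi$ lies in $U$ exactly when
$\psi=\pi_{M\delta}$ for some $M \in a_{0}^{-1}\BZ$, and it lies in
$\BB_{0}(\lambda)$ exactly when, in addition, $M \in d_{\lambda}\BZ$. Since
$\Psi(\pi+\pi_{M\delta})=\eta \otimes z^{D(\pi(1))+M}$, the element
$\eta \otimes z^{n}$ has exactly one preimage in $U$, namely the one with
$M=n-D(\pi(1))$. Both assertions follow.
\end{proof}

{\small
\setlength{\baselineskip}{13pt}
}

\end{document}
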